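\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HH}{\mathfrak H}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}

\theoremstyle{plain}
\newtheorem*{teon}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Closed geodesics in stationary spacetimes]{On a short proof of the Gromoll--Meyer theorem\\ in globally hyperbolic stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biliotti, Mercuri and Piccione extended the closed geodesic theorem of Gromoll and Meyer to stationary spacetimes with a compact Cauchy surface. We derive their result from the ordinary Morse theory of isolated critical points, using neither symplectic index theory nor equivariant Morse theory.
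\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every closed geodesic gives rise, by iteration, to infinitely many critical points of the action. A multiplicity theorem must therefore limit the homology that these iterates can carry. Gromoll and Meyer \cite{GM2} did so for compact simply connected Riemannian manifolds, and concluded that there are infinitely many closed geodesics whenever the Betti numbers of the free loop space are unbounded. Over the rationals, this happens exactly when the cohomology algebra of the manifold needs more than one generator \cite{VS}. The argument rests on two estimates. Only boundedly many iterates of a closed geodesic contribute to a given large degree, and the contribution of each iterate is uniformly bounded.

For a Lorentzian metric the action is unbounded below, and its critical points have infinite index. A timelike Killing field allows one to remove these defects. In this way Masiello \cite{Mas} found one closed geodesic in standard stationary spacetimes with compact slices, and Biliotti, Mercuri and Piccione \cite{BMP} proved the analogue of the Gromoll--Meyer theorem. The proof in \cite{BMP} takes place on a constraint manifold inside the loop space. The first estimate is obtained from a Morse index theorem for degenerate closed geodesics and from inequalities for the Maslov, Conley--Zehnder and H\"ormander indices. Javaloyes, de Lima and Piccione \cite{JLP} later obtained it from a Lorentzian version of Bott's iteration formula \cite{Bott}. The second estimate uses equivariant Morse theory, normal disc bundles of the critical orbits, a Hilbert metric adapted to each iterate, and the homology of bundles over the circle.

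We keep the two estimates, but none of these tools is needed for them. The simplification has three sources.
\begin{itemize}
\item The conserved quantity of the Killing field is treated as a free real variable. The resulting problem has no constraint, and its Lagrangian is a positive definite quadratic form. The first estimate then follows by placing negative variations side by side.
\item The rotational symmetry is broken by adding to the functional a function of the \emph{phase of one Fourier coefficient} of the loop. Of each critical circle, however degenerate, only finitely many points remain critical, and the construction commutes with iteration. So we never need the homology of a critical orbit.
\item The iterates of a geodesic are studied in a nested family of Hilbert spaces on which the gradients agree. The second estimate becomes a matter of comparing two solution sets given by the implicit function theorem.
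\end{itemize}

We now state the result. Let $(M,g)$ be a Lorentzian manifold with a complete timelike Killing field $\Y$, and let $\Lambda M$ be the space of $H^1$ maps from $\mathbb S^1=\R/\Z$ to $M$. By a closed geodesic we mean a periodic one.

\begin{defin*}
Two closed geodesics are \emph{geometrically distinct} if no map of the flow of $\Y$ carries the image of one onto the image of the other.
\end{defin*}

\begin{teon}[Biliotti--Mercuri--Piccione]
Suppose that $(M,g)$ is simply connected and globally hyperbolic, with a compact Cauchy surface and a complete timelike Killing field. If the Betti numbers of $\Lambda M$ over some field $\K$ are unbounded, then $M$ contains infinitely many geometrically distinct nonconstant closed geodesics.
\end{teon}

Besides basic facts on loop spaces, four results are quoted: the splitting $M=S\times\R$, the shifting theorem for one isolated critical point, the Morse inequalities, and Serre's finiteness theorem. All four are also quoted in \cite{BMP}, and none concerns iteration. No result of \cite{BMP}, \cite{JLP} or \cite{GM2} is used.

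Several ideas below are borrowed. The counting scheme, and the principle that iterates of equal nullity have the same degenerate part, are due to Gromoll and Meyer \cite{GM2}. Our functional is a form of Routh's classical reduction, and minimizing it in the extra variable gives the functional of \cite{Mas}. A multiplier for a conserved momentum is used for magnetic geodesics in \cite{AS}. Juxtaposing variations is an old device; it occurs in \cite[\S6.2]{BMP} as a supplement to the Maslov index estimates. In the Riemannian case, the recent preprint \cite[\S3]{OAI} also avoids Bott's formula, and it contains the greatest common divisor form of the nullity lemma and the standard compactness argument that we use. It deals with the critical circles themselves, through broken geodesics and equivariant flows. Localized perturbations of critical sets go back to Marino and Prodi \cite{MP}, and nondegenerate circles are split by a function on the circle in \cite{CFHW}. Fourier phases are used to reduce rotational symmetry in applied dynamics \cite{BCDS}. What is proposed here is their combination into a perturbation that respects iteration, and the proof that results.

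Section~\ref{sec:prel} states the two facts from Morse theory that we need. Section~\ref{sec:setup} introduces the functional and the phase. The two estimates are proved in Section~\ref{sec:iter}, and the Theorem in Section~\ref{sec:proof}.

\section{Preliminaries about isolated critical points}\label{sec:prel}

Homology is singular, with coefficients in a fixed arbitrary field $\K$. For a smooth function $f$ on a Hilbert manifold, write $f^a=\{f\le a\}$. The \emph{critical groups} of an isolated critical point $p$ are
\[
\HH_k(f,p)=H_k\big(f^{f(p)},f^{f(p)}\setminus\{p\}\big).
\]
By excision they depend only on the germ of $f$ at $p$. They do not change if we add a constant to $f$ or multiply $f$ by a positive constant. For the next two statements see \cite[Ch.~I, \S\S4--5]{Cha} or \cite[Ch.~8]{MW}; the first originates in \cite{GM1}.

Let $0$ be an isolated critical point of a smooth function $f$ on an open subset of a Hilbert space, and suppose that the Hessian operator at $0$ is the identity plus a compact operator. Denote its index by $\mu$ and its kernel by $N$. By the implicit function theorem, the set
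\begin{equation}\label{eq:W}
W=\{v:\nabla f(v)\in N\}
\end{equation}
is, near $0$, the graph of a smooth map from a neighborhood of $0$ in $N$ to $N^\perp$.

\begin{teo}[Shifting theorem]\label{thm:shift}
In this situation $\HH_k(f,0)\cong\HH_{k-\mu}(f|_W,0)$ for all $k$. These spaces are finite dimensional, and they vanish unless $\mu\le k\le\mu+\dim N$.
\end{teo}

\begin{teo}[Morse inequalities]\label{thm:morse}
Let $f$ be a smooth function on a complete Riemannian Hilbert manifold, satisfying the Palais--Smale condition. If $a<b$ are regular values and $f^{-1}([a,b])$ contains only finitely many critical points $p_1,\dots,p_r$, then
\[
\dim H_k(f^b,f^a)\le\sum_{i=1}^r\dim\HH_k(f,p_i)\qquad\text{for all }k.
\]
\end{teo}

\section{The variational setup}\label{sec:setup}

From now on $(M,g)$ is globally hyperbolic, with a compact Cauchy surface and a complete timelike Killing field $\Y$. By \cite[Theorem~2.3]{CFS} we can write $M=S\times\R$, where $\Y=\partial_t$ and the slices $S\times\{t\}$ are smooth spacelike Cauchy surfaces. All Cauchy surfaces are homeomorphic, so $S$ is compact. Put $n=\dim S$, and let $g_0$ be the Riemannian metric induced on $S$.

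Define on $S$ the positive function $V=-1/g(\Y,\Y)$, the one-form $\omega=V\,g(\Y,\cdot)|_{TS}$ and the Riemannian metric $h=g_0+V^{-1}\omega^2$. Then
\[
g=h-V^{-1}(\dd t-\omega)^2 .
\]

\subsection{The unconstrained variational problem}
For $v\in T_yS$ and $c\in\R$ set
\[
L(y,v,c)=\tfrac12h(v,v)+c\,\omega(v)+\tfrac12c^2V(y)
=\tfrac12g_0(v,v)+\frac{(\omega(v)+cV)^2}{2V}.
\]
This is a positive definite quadratic form in $(v,c)$. As $S$ is compact, there is $\alpha>0$ with
\begin{equation}\label{eq:coercive}
L(y,v,c)\ge\alpha\big(h(v,v)+c^2\big).
\end{equation}
Our functional is
\[
F:\X=\Lambda S\times\R\longrightarrow\R,\qquad F(x,c)=\int_0^1L(x,\dot x,c)\,\dd s .
\]
Embed $S$ in some $\R^D$ and extend $h,\omega,V$ smoothly to $\R^D$, keeping $h$ positive definite. Then $\X$ is a closed submanifold of the Hilbert space $H^1(\mathbb S^1,\R^D)\times\R$, so it is complete in the induced metric. The functional $F$ is smooth, because $L$ is quadratic in $(v,c)$. Clearly $\X$ is homotopy equivalent to $\Lambda M$.

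\begin{prop}\label{thm:principle}
The map $\gamma=(x,t)\mapsto\big(x,-g(\dot\gamma,\Y)\big)$ is a bijection from the $1$-periodic geodesics of $M$, taken up to translation in $t$, onto the critical points of $F$. The constant geodesics correspond to the points where $F=0$.
\end{prop}

\begin{proof}
For any loop $\gamma=(x,t)$ and any $c\in\R$, expanding the square and using $\int_0^1c\,\dot t\,\dd s=0$ gives
\[
F(x,c)=\frac12\int_0^1g(\dot\gamma,\dot\gamma)\,\dd s+\int_0^1\frac{\big(\dot t-\omega(\dot x)-cV\big)^2}{2V}\,\dd s .
\]
Regard both sides as functions of $(x,t,c)$. The differential of the last integral vanishes wherever
\begin{equation}\label{eq:tdot}
\dot t=\omega(\dot x)+cV(x),\qquad\text{that is,}\qquad c=-g(\dot\gamma,\Y).
\end{equation}
So when \eqref{eq:tdot} holds, $(x,c)$ is critical for $F$ if and only if $\gamma$ is critical for the Lorentzian action, which means that $\gamma$ is a smooth periodic geodesic.

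Along a geodesic $g(\dot\gamma,\Y)$ is constant, so \eqref{eq:tdot} holds for exactly one $c$. Conversely, at a critical point of $F$ we have
\begin{equation}\label{eq:dc}
0=\partial_cF=\int_0^1\big(\omega(\dot x)+cV(x)\big)\,\dd s ,
\end{equation}
so \eqref{eq:tdot} has a periodic solution $t$, unique up to a constant. The last assertion follows from \eqref{eq:coercive} and \eqref{eq:tdot}.
\end{proof}

For $p=(x,c)\in\X$, $\sigma\in\mathbb S^1$ and an integer $m\ge1$, define the rotation and the iterate
\[
\sigma\cdot p=\big(x(\cdot+\sigma),c\big),\qquad p^{(m)}=\big(x(m\,\cdot),mc\big).
\]
They correspond to rotation and iteration of geodesics, and
\[
F(\sigma\cdot p)=F(p),\qquad F\big(p^{(m)}\big)=m^2F(p).
\]
A \emph{critical circle} is the rotation orbit $C$ of a critical point $(x,c)$ with $F(x,c)>0$. Here $x$ is nonconstant, since otherwise \eqref{eq:dc} would give $c=0$. The set $C^{(m)}=\{p^{(m)}:p\in C\}$ is again a critical circle.

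In the rest of this section, in Section~\ref{sec:iter} and in Subsection~\ref{sub:break}, we assume:
\begin{equation}\tag{$*$}\label{eq:finite}
\begin{gathered}
\text{$M$ has only finitely many geometrically distinct}\\
\text{nonconstant closed geodesics.}
\end{gathered}
\end{equation}

\begin{lem}\label{thm:circles}
There is a finite set $\mathcal C$ of critical circles such that every critical circle equals $C^{(m)}$ for some $C\in\mathcal C$ and $m\ge1$. In particular, each sublevel of $F$ contains only finitely many critical circles.
\end{lem}

\begin{proof}
In each of the finitely many classes choose a geodesic with least period $1$. After a translation in $t$, any nonconstant $1$-periodic geodesic $\gamma$ has the same image as one of these, say $\gamma_0$. Write $\gamma(1/l)=\gamma_0(\sigma_l)$ with $\sigma_l\in[0,1]$, and pass to a subsequence with $\sigma_l\to\sigma$. Then $\gamma(0)=\gamma_0(\sigma)$. The exponential map at this point is injective near $0$, so $\dot\gamma(0)/l=(\sigma_l-\sigma)\dot\gamma_0(\sigma)$ for large $l$. Hence $\gamma(s)=\gamma_0(\sigma+ms)$ for some real $m\ne0$. This $m$ is a period of $\gamma_0$, so it is an integer. We may thus take for $\mathcal C$ the circles of the chosen geodesics and of their reverses.
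\end{proof}

\subsection{The Palais--Smale condition}
We allow an error term that will cover the perturbations of $F$ made later. The case $K=0$ gives the Palais--Smale condition for $F$.

\begin{lem}\label{thm:PS}
Let $p_l=(x_l,c_l)$ be a sequence in $\X$ on which $F$ is bounded. Suppose that there are $K\ge0$ and $\varepsilon_l\to0$ such that
\[
\big|\dd F(p_l)[\xi,0]\big|\le\varepsilon_l\|\xi\|_{H^1}+K\|\xi\|_\infty\qquad\text{for all }\xi\in T_{x_l}\Lambda S .
\]
Then $(p_l)$ has a convergent subsequence.
\end{lem}

\begin{proof}
By \eqref{eq:coercive} we may assume that $c_l$ converges and that $x_l\to x$ uniformly and weakly in $H^1$. For $y\in S$ let $\Pi(y):\R^D\to T_yS$ be the $h_y$-orthogonal projection. The fields $\xi_l=\Pi(x_l)(x_l-x)$ are bounded in $H^1$ and tend to $0$ uniformly, so $\dd F(p_l)[\xi_l,0]\to0$.

After integrating $c_l\,\omega(\dot\xi_l)$ by parts, all terms of $\dd F(p_l)[\xi_l,0]$ other than $\int h_{x_l}(\dot x_l,\dot\xi_l)$ are $O(\|\xi_l\|_\infty)$. Moreover, $\dot\xi_l-\Pi(x_l)(\dot x_l-\dot x)\to0$ in $L^2$. Therefore
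\[
\int_0^1h_{x_l}(\dot x_l,\dot x_l-\dot x)\,\dd s\longrightarrow0 .
\]
Also $\int h_{x_l}(\dot x,\dot x_l-\dot x)\to0$, because $\dot x_l\to\dot x$ weakly and $h_{x_l}\to h_x$ uniformly. Subtracting, we get $\dot x_l\to\dot x$ in $L^2$.
\end{proof}

\subsection{The phase of a loop}
Fix $C\in\mathcal C$. Its loops are nonconstant, so there are a linear coordinate $u$ of $\R^D$ and an integer $j\ge1$ such that the $j$-th Fourier coefficient of $u\circ x$ is nonzero for $(x,c)\in C$. We choose $u$ and $j$ once for each $C$. For $m\ge1$ and $z=(y,c)\in\X$ put
\[
Z_m(z)=\int_0^1u\big(y(s)\big)\,e^{-2\pi\ii jms}\,\dd s,\qquad
\vartheta_m=\arg Z_m\in\R/2\pi\Z .
\]
The \emph{phase} $\vartheta_m$ is smooth on the open set $\{Z_m\ne0\}$, which contains $C^{(m)}$. It satisfies
\begin{gather}
\vartheta_m(\sigma\cdot z)=\vartheta_m(z)+2\pi jm\sigma,\qquad
\vartheta_m\big(z^{(m)}\big)=\vartheta_1(z),\label{eq:equiv}\\
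\dd\vartheta_m(z)[\xi,\zeta]=\int_0^1w_z(s)\,u\big(\xi(s)\big)\,\dd s,\qquad
w_z(s)=\operatorname{Im}\frac{e^{-2\pi\ii jms}}{Z_m(z)}.\label{eq:dphase}
\end{gather}
By \eqref{eq:equiv}, the set
\[
P_C=\{p\in C:\sin\vartheta_1(p)=0\}
\]
is finite, and the zeros of $\sin\vartheta_m$ on $C^{(m)}$ are exactly the points $p^{(m)}$ with $p\in P_C$.

\begin{lem}\label{thm:phase}
Let $\psi:\R/2\pi\Z\to\R$ be smooth. A point $z$ with $Z_m(z)\ne0$ is critical for $F+\psi(\vartheta_m)$ if and only if $\dd F(z)=0$ and $\psi'(\vartheta_m(z))=0$.
\end{lem}

\begin{proof}
The condition is clearly sufficient. Let $z=(y,c)$ be critical, and put $e=\psi'(\vartheta_m(z))$. By \eqref{eq:dphase}, $y$ is a weak solution of the Euler--Lagrange equation of the smooth Lagrangian $L(y,\dot y,c)+e\,w_z(s)u(y)$, in which $c$, $e$ and $w_z$ are held fixed. In local coordinates, this equation expresses the derivative of $h(\dot y,\cdot)+c\,\omega$ as a quadratic polynomial in $\dot y$ with coefficients smooth in $(s,y)$. That derivative is integrable, so $\dot y$ is continuous, and by bootstrapping $y$ is smooth.

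Consequently $\sigma\mapsto\sigma\cdot z$ is a smooth curve in $\X$. Along it $F$ is constant, so by \eqref{eq:equiv} the derivative of $F+\psi(\vartheta_m)$ at $\sigma=0$ is $2\pi jm\,e$. Thus $e=0$, and then $\dd F(z)=0$.
\end{proof}

\section{On the iterates of a critical point}\label{sec:iter}

Fix $C\in\mathcal C$ and $p=(x,c)\in P_C$. By Lemmas~\ref{thm:circles} and~\ref{thm:phase}, $p^{(m)}$ is an \emph{isolated} critical point of $m^{-2}F+\cos\vartheta_m$. In this section we estimate its critical groups as $m$ varies.

\subsection{A nested family of charts}
View $x$ as a $1$-periodic curve $\R\to S$. Below, $\exp$ and the covariant derivative $\xi'$ refer to $h$. Let $E_m$ be the Hilbert space of pairs $(\xi,\zeta)$, where $\xi$ is an $m$-periodic vector field along $x$, locally of class $H^1$, and $\zeta\in\R$. We give it the averaged norm
\[
\|(\xi,\zeta)\|^2=\frac1m\int_0^m\big(h(\xi,\xi)+h(\xi',\xi')\big)\,\dd s+\zeta^2 .
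\]
With $y(s)=\exp_{x(s)}\xi(s)$, the map $(\xi,\zeta)\mapsto\big(y(m\,\cdot),m(c+\zeta)\big)$ is a chart of $\X$ centered at $p^{(m)}$. In this chart $m^{-2}F+\cos\vartheta_m$ becomes
\[
G_m(\xi,\zeta)=\frac1m\int_0^mL(y,\dot y,c+\zeta)\,\dd s
+\cos\arg\Big(\frac1m\int_0^mu(y)\,e^{-2\pi\ii js}\,\dd s\Big).
\]
The chart and $G_m$ are defined for $\|\xi\|_\infty<\rho$, with $\rho>0$ independent of $m$. Denote by $\mu_m$ the index and by $N_m$ the kernel of the Hessian of $G_m$ at $0$.

\begin{lem}\label{thm:nested}
If $d$ divides $m$, then $\nabla G_m=\nabla G_d$ near $0$ in $E_d$. In particular, $N_d=N_m\cap E_d$.
\end{lem}

\begin{proof}
This is the principle of symmetric criticality \cite{Pal}. The inclusion $E_d\subset E_m$ is isometric, and $G_m$ restricts to $G_d$. The shift $(\xi,\zeta)\mapsto(\xi(\cdot+d),\zeta)$ is a linear isometry of $E_m$ that preserves $G_m$, and its fixed space is $E_d$. At points of $E_d$ the vector $\nabla G_m$ is therefore fixed by the shift. So it lies in $E_d$ and equals $\nabla G_d$. Differentiating at $0$ gives the statement on kernels.
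\end{proof}

Since $\sin\vartheta_1(p)=0$, the Hessian of $G_m$ at $0$ is the quadratic form
\begin{equation}\label{eq:hessian}
B_m(\xi,\zeta)=\frac1m\int_0^mQ_s(\xi,\xi',\zeta)\,\dd s\ \pm\ \Theta_m(\xi)^2 .
\end{equation}
Here the linear functional $\Theta_m$ is the differential of the phase, and $Q_s$ is the Hessian at the origin of $L(y(s),\dot y(s),c+\zeta)$ as a function of $(\xi(s),\xi'(s),\zeta)$. We need only two properties of $Q_s$:
\begin{itemize}
\item it is smooth and $1$-periodic in $s$, and independent of $m$;
\item $Q_s(0,\eta,0)=h(\eta,\eta)$, because $\dot y=\dot x+\xi'$ wherever $\xi=0$.
\end{itemize}
The second property and the compactness of $H^1\hookrightarrow L^2$ show that $B_m$ is represented by the identity plus a compact operator. So Theorem~\ref{thm:shift} applies to $G_m$.

\subsection{Morse index of an iteration}

\begin{lem}\label{thm:index}
There is a constant $R$ such that the sequence $(\mu_m)_{m\ge1}$ takes each value greater than $n+2$ at most $R$ times.
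\end{lem}

\begin{proof}
Let $\lambda_m$ be the index of $\int_0^mQ_s(\xi,\xi',0)\,\dd s$ on the space of $H^1$ fields along $x|_{[0,m]}$ that vanish at both ends. This space is identified with the subspace $\{\xi(0)=0,\ \zeta=0\}$ of $E_m$, of codimension $n+1$. Under the one further condition $\Theta_m(\xi)=0$, the form equals $mB_m$. Each linear condition lowers an index by at most one, so
\begin{equation}\label{eq:compare}
\lambda_m-1\le\mu_m\le\lambda_m+n+2 .
\end{equation}

Take maximal negative subspaces for the intervals $[0,m]$ and $[0,r]$. Translate the second to $[m,m+r]$, and extend all fields by zero to $[0,m+r]$. The two subspaces are then orthogonal for the form, whence
\[
\lambda_{m+r}\ge\lambda_m+\lambda_r .
\]
If all $\lambda_r$ vanish, then $\mu_m\le n+2$ for all $m$, and there is nothing to prove. Otherwise fix $r$ with $\lambda_r\ge1$. The sequence $(\lambda_m)$ is nondecreasing and $\lambda_{m+r}>\lambda_m$, so it takes each value at most $r$ times. By \eqref{eq:compare}, we can take $R=(n+4)r$.
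\end{proof}

\subsection{Nullity of an iteration}

\begin{lem}\label{thm:nullity}
For all $m$ we have $\dim N_m\le2n+2$. Moreover, there is $q\ge1$ such that $N_m=N_{\gcd(m,q)}$ for all $m$.
\end{lem}

\begin{proof}
Let $(\xi,\zeta)\in N_m$ satisfy the two linear conditions $\zeta=0$ and $\Theta_m(\xi)=0$. By \eqref{eq:hessian}, $\xi$ solves the Euler--Lagrange equation of $Q_s(\xi,\xi',0)$. This is a linear system $\xi''=A_1(s)\xi'+A_0(s)\xi$, whose solutions form a space of dimension $2n$. The bound follows.

Now choose $q$ with $\dim N_q$ maximal. By Lemma~\ref{thm:nested}, $N_{mq}$ contains both $N_m$ and $N_q$, and by maximality it equals $N_q$. Hence $N_m\subset E_m\cap E_q=E_d$, where $d=\gcd(m,q)$. Lemma~\ref{thm:nested} then gives $N_m=N_d$.
\end{proof}

\subsection{Local homological invariants of an iteration}

\begin{prop}\label{thm:tower}
The sum $\sum_{m\ge1}\dim\HH_k(G_m,0)$ is bounded uniformly in $k>3n+4$.
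\end{prop}

\begin{proof}
Let $W_m\subset E_m$ be the set \eqref{eq:W} for $G_m$, and let $d=\gcd(m,q)$. Since $N_d=N_m$, Lemma~\ref{thm:nested} gives $W_d\subset W_m$ near $0$. Both are graphs over a neighborhood of $0$ in $N_m$, so they coincide near $0$. By Theorem~\ref{thm:shift},
\[
\HH_k(G_m,0)\cong\HH_{k-\mu_m}(G_d|_{W_d},0).
\]
As $d$ ranges over the finitely many divisors of $q$, the dimension of this space is bounded independently of $k$ and $m$.

If $k>3n+4$ and $\HH_k(G_m,0)\ne0$, then Theorem~\ref{thm:shift} and Lemma~\ref{thm:nullity} give
\[
n+2<k-2n-2\le\mu_m\le k .
\]
By Lemma~\ref{thm:index}, this holds for at most $(2n+3)R$ values of $m$.
\end{proof}

\section{Morse theory for the perturbed functional}\label{sec:proof}

\subsection{Breaking the symmetry}\label{sub:break}
The term $m^2\cos\vartheta_m$ is not a small perturbation of $F$. However, only the germs of the cosine at $0$ and $\pi$ matter, and only up to additive constants. These germs can be realized by a $C^1$-small function.

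\begin{lem}\label{thm:break}
Let $0<a<b$ be regular values of $F$. There is a smooth function $\widetilde F$ on $\X$, satisfying the Palais--Smale condition, such that:
\begin{itemize}
\item[(a)] $a$ and $b$ are regular values of $\widetilde F$, with $\widetilde F^a=F^a$ and $\widetilde F^b=F^b$;
\item[(b)] $\widetilde F$ has finitely many critical points between these levels. Each is of the form $p^{(m)}$, with $C\in\mathcal C$ and $p\in P_C$, and near it $\widetilde F$ differs by a constant from $F+m^2\cos\vartheta_m$.
\end{itemize}
\end{lem}

\begin{proof}
Given $\varepsilon>0$, choose a smooth even function $\kappa:\R/2\pi\Z\to(0,1]$ which equals $1$ near $0$ and $\pi$, and is at most $\varepsilon$ where $|\sin|\ge\varepsilon$. Put
\[
\psi(\theta)=-\int_0^\theta\kappa(\tau)\sin\tau\,\dd\tau .
\]
The integrand is odd, so $\psi$ is $2\pi$-periodic. We have $|\psi'|\le\varepsilon$ and $|\psi|\le\pi\varepsilon$. The only critical points of $\psi$ are $0$ and $\pi$, and $\psi-\cos$ is constant near each of them.

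The critical set of $F$ in $\{a<F<b\}$ is a finite disjoint union of circles. Write each of them in one way as $C^{(m)}$ with $C\in\mathcal C$. For each, choose a smooth function $\chi:\X\to[0,1]$ with bounded differential, equal to $1$ on an open neighborhood $U$ of the circle. For instance, take $\chi=1-\prod_i(1-\chi_i)$ for finitely many radial bump functions $\chi_i$ of the ambient Hilbert space. We make the supports pairwise disjoint, and so small that on each of them $|Z_m|$ is bounded away from $0$ and $F$ stays in a compact subset of $(a,b)$. Summing over these circles, define
\[
\widetilde F=F+\sum m^2\,\chi\,\psi(\vartheta_m).
\]
The cutoffs do not depend on $\varepsilon$. By \eqref{eq:dphase}, $\widetilde F-F$ and its differential therefore tend to $0$ uniformly as $\varepsilon\to0$. For small $\varepsilon$ we have $a<\widetilde F<b$ on the supports, which proves (a).

Let $\mathcal A$ be the union of the sets $\operatorname{supp}\chi\setminus U$. It is closed, lies in $F^b$, and contains no critical point of $F$. By Lemma~\ref{thm:PS}, $\|\dd F\|$ has a positive lower bound on $\mathcal A$. For small $\varepsilon$, so does $\|\dd\widetilde F\|$. The critical points of $\widetilde F$ between the two levels thus lie in the sets $U$, where $\widetilde F=F+m^2\psi(\vartheta_m)$. Now (b) follows from Lemma~\ref{thm:phase}.

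Finally, a Palais--Smale sequence of $\widetilde F$ eventually lies outside $\mathcal A$. There $\dd\widetilde F-\dd F$ is either zero or one of the forms $m^2\psi'(\vartheta_m)\,\dd\vartheta_m$. By \eqref{eq:dphase}, its value on $(\xi,0)$ is bounded by a fixed multiple of $\|\xi\|_\infty$. Lemma~\ref{thm:PS} gives a convergent subsequence.
\end{proof}

\subsection{The Betti numbers of the loop space}

\begin{prop}\label{thm:betti}
Let $(M,g)$ be globally hyperbolic, with a compact Cauchy surface and a complete timelike Killing field. If \eqref{eq:finite} holds, then $\dim H_k(\Lambda M)$ is bounded uniformly in $k>3\dim M+1$.
\end{prop}

\begin{proof}
Let $k>3\dim M+1=3n+4$, and let $0<a<b$ be regular values of $F$. Apply Theorem~\ref{thm:morse} to the function $\widetilde F$ of Lemma~\ref{thm:break}. Writing $G_{p,m}$ for the function $G_m$ associated with $p$, we obtain
\[
\dim H_k(F^b,F^a)\le\sum_{C\in\mathcal C}\ \sum_{p\in P_C}\ \sum_{m\ge1}\dim\HH_k(G_{p,m},0).
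\]
The sets $\mathcal C$ and $P_C$ are finite. By Proposition~\ref{thm:tower}, the right side is at most a constant $\beta$ independent of $k$, $a$ and $b$. By Lemma~\ref{thm:circles} there are arbitrarily large regular values $b$, and every compact set lies in some $F^b$. Passing to the direct limit gives $\dim H_k(\X,F^a)\le\beta$.

Again by Lemma~\ref{thm:circles}, all small $a>0$ are regular values. By \eqref{eq:coercive}, we can choose $a$ so that every loop occurring in $F^a$ is shorter than the injectivity radius of $(S,h)$. The homotopy
\[
(x,c)\longmapsto\Big(\exp_{x(0)}\big(\tau\exp_{x(0)}^{-1}x(\cdot)\big),\ \tau c\Big),\qquad0\le\tau\le1,
\]
joins the inclusion $F^a\to\X$ to a map that factors through $S$. Since $k>n$, the inclusion induces zero on $H_k$. Hence $H_k(\Lambda M)\cong H_k(\X)$ injects into $H_k(\X,F^a)$, and its dimension is at most $\beta$.
\end{proof}

\begin{proof}[Proof of the main theorem]
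The compact manifold $S$ is simply connected, because $M$ is. By Serre \cite{Ser}, the based loop space $\Omega S$ of such a manifold has finite dimensional homology in each degree. The spectral sequence of the fibration $\Omega S\to\Lambda S\to S$ gives the same for $\Lambda S\simeq\Lambda M$. If \eqref{eq:finite} held, Proposition~\ref{thm:betti} would therefore make the whole sequence of Betti numbers of $\Lambda M$ bounded, contrary to the hypothesis.
\end{proof}

\section{Final remarks}

\begin{rem}
Simple connectedness was used only to make the Betti numbers of degree at most $3\dim M+1$ finite. Without it, Proposition~\ref{thm:betti} still gives infinitely many geometrically distinct closed geodesics when $\limsup_{k\to\infty}\dim H_k(\Lambda M)=\infty$. This is the more general form of the theorem stated in the last section of \cite{BMP}.
\end{rem}

\begin{rem}
For a product metric $g=h-\dd t^2$, the functional $F$ is the Riemannian energy plus $c^2/2$. The argument then proves the original theorem of Gromoll and Meyer, over any field, without Bott's formula and without the Morse theory of critical orbits.
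\end{rem}

\end{document}
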